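\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dima}{\dim_{\mathrm A}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Muckenhoupt's theorem on Morrey spaces]{The scope of Muckenhoupt's theorem on weighted Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the weighted Morrey spaces defined with the balls centered in a closed set $E$, the local and the global spaces being the extreme cases. We find all the sets $E$ for which the Muckenhoupt-type condition given by the K\"othe dual characterizes the boundedness of the Hardy-Littlewood maximal operator. For the spaces of Samko type with parameter $\lambda$ they are the sets of Assouad dimension less than $\lambda$, and for the spaces of Komori-Shirai type they are the sets of Assouad dimension zero. The same threshold decides whether the weak type implies the strong type, and whether a related condition characterizes the boundedness of the Riesz transforms. Beyond the threshold, and in particular on the global spaces, the weak type with exponent $p$ implies the strong type with exponent $q\ge p$ exactly when $q\ge p^*$, for an explicit $p^*>p$. We also characterize the weights for the weak type, for every $E$ and every $1\le p<\infty$.
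\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A weighted Morrey norm depends on a weight, on a normalizing function, and on a family of balls. To keep track of the last ingredient we fix a nonempty closed set $E\subset\rn$ and, for $1\le p<\infty$, we let $\MM^p_E(w)$ be the space with norm
\begin{equation}\label{norm}
\|f\|_{\MM^p_E(w)}:=\sup_{c_B\in E}\left(\frac1{\varphi(B)}\int_B|f|^pw\right)^{1/p},\qquad \varphi(B)=r_B^{\lambda}\,w(B)^{\kappa}.
\end{equation}
Here $B$ is an open ball of center $c_B$ and radius $r_B$, and $w$ is a weight, by which we mean a locally integrable function that is positive almost everywhere. Throughout the paper
\[
\lambda\ge0,\qquad \kappa\ge 0,\qquad 0<\lambda+n\kappa<n.
\]
This scale of functions $\varphi$ comes from \cite{DR20}. It contains the spaces of N.~Samko ($\kappa=0$, \cite{Sam09}) and those of Komori and Shirai ($\lambda=0$, \cite{KS09}). The choice $E=\rn$ gives the global Morrey spaces and $E=\{0\}$ gives the local ones. The weak space $W\MM^p_E(w)$ has the quasinorm $\sup_{t>0}t\|\chi_{\{|f|>t\}}\|_{\MM^p_E(w)}$. An operator is of weak type on $\MM^p_E(w)$ if it maps this space boundedly into $W\MM^p_E(w)$.

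Let $M$ be the uncentered Hardy-Littlewood maximal operator. For $1<p<\infty$, Muckenhoupt's theorem \cite{Mu72} identifies three properties of a weight: the $A_p$ condition, the weak type of $M$ on $L^p(w)$, and its strong type. The Morrey counterpart of $A_p$ is the class $A(\MM^p_E)$ of the weights such that
\begin{equation}\label{Adef}
\sup_B\frac{\|\chi_B\|_{\MM^p_E(w)}\,\|\chi_B\|_{\MM^p_E(w)'}}{|B|}<\infty,
\end{equation}
where the prime denotes the K\"othe dual and all balls are allowed. For singular integrals one needs the subclass $A^*(\MM^p_E)$ of the weights which also satisfy
\begin{equation}\label{Astar}
\sup_{c_B\in E}\frac{\|\chi_B\|_{\MM^p_E(w)}\,\|M\chi_B\|_{\MM^p_E(w)'}}{|B|}<\infty.
\end{equation}
Membership in these classes is necessary for the boundedness of $M$ and of the Riesz transforms, respectively. The question is when it is sufficient.

Conditions of this kind were proposed for the global spaces by Samko \cite{Sam13} and Tanaka \cite{Ta15}, and the sufficiency of \eqref{Adef} is recorded in \cite{NS17} as a conjecture of Tanaka (see also \cite{Ni24}). For $E=\{0\}$, after the work of Nakamura, Sawano and Tanaka \cite{NST20}, Duoandikoetxea and Rosenthal proved the full analogue of Muckenhoupt's theorem in \cite{DR21}, and they treated the Riesz transforms in \cite{DR22}. Lerner \cite{Le22} raised the problem for general families of cubes. He proved the sufficiency of \eqref{Adef} for spaces of Samko type when $E$ is a lacunary sequence, and also for families of Whitney cubes.

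In this paper we find all the sets $E$ for which Muckenhoupt's theorem holds. The answer is given by the Assouad dimension $\dima E$. We say that $E$ is \emph{thin} if
\begin{equation}\label{thin}
\dima E<\lambda\quad\text{when }\kappa=0,\qquad\quad \dima E\le\frac{\lambda}{1-\kappa}\quad\text{when }\kappa>0.
\end{equation}
Our main result, Theorem \ref{main}, says that for $1<p<\infty$ each of the following statements is true if and only if $E$ is thin: every weight of $A(\MM^p_E)$ makes $M$ bounded; the weak type of $M$ always implies its strong type; every weight of $A^*(\MM^p_E)$ makes the Riesz transforms bounded. The sets of centers in \cite{DR21, DR22, Le22} all have dimension zero.

We start in Section \ref{secweak} with the weak type, for which we obtain a necessary and sufficient condition valid for every $E$ and every $1\le p<\infty$. On each ball we measure, in the K\"othe dual, the part that must be removed for the ordinary $A_p$ inequality to hold. The condition consists of \eqref{Adef} and the membership in $W\MM^p_E(w)$ of one function built from these quantities.

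In Section \ref{secmain} we state the main theorem and prove its positive part. The converse takes Sections \ref{secweights} and \ref{secthick}, and it comes with the exact loss in the exponent. Put
\begin{equation}\label{pstar}
d_0=\frac\lambda{1-\kappa},\qquad p^*=\frac{p+\lambda/n}{1-\kappa},
\end{equation}
so that $d_0<n$ and $p^*>p$. If $E$ is not thin and $1\le p\le q$, the weak type of $M$ on $\MM^p_E(w)$ implies its boundedness on $\MM^q_E(w)$ for all $w$ if and only if $q\ge p^*$. Thus the first good exponent jumps from $p$ to $p^*$ at the threshold \eqref{thin}. Nothing similar can happen on Lebesgue spaces, because of the Marcinkiewicz interpolation theorem. If $\dima E>d_0$, condition \eqref{Adef} does not even imply the weak type for any exponent in $[p,p^*)$.

In Section \ref{secex} we discuss particular sets, among them $E=\rn$. Two matters are not settled here. We do not describe the strong type weights when $E$ is not thin. Also, for $\kappa=0$ and $\dima E=\lambda$ we decide whether \eqref{Adef} implies the weak type only under a regularity assumption on $E$.

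\subsection*{Notation}
\begin{itemize}
\item When $p$, $E$ and $w$ are fixed, $\|f\|$ is the norm \eqref{norm}, and $\|g\|'=\sup\{\int|fg|:\|f\|\le1\}$ is the norm of the K\"othe dual.
\item $\langle f\rangle_B$ is the Lebesgue average of $f$ over $B$, and $tB=B(c_B,tr_B)$. We put $\psi(B)=\varphi(B)/w(B)$, and we write $\varphi(x,s)$ and $\psi(x,s)$ when $B=B(x,s)$.
\item A set is $r$-separated if its points are at mutual distance at least $r$. The side of a cube $Q$ is $\ell(Q)$. A dyadic number is an integer power of $2$.
\item The constants in $\lesssim$ and $\sim$ never depend on balls or functions. Up to Section \ref{secmain} they may depend on the weight.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary results on the weights and on the Assouad dimension}\label{secprel}

\subsection{Necessity of the Muckenhoupt-type conditions}
Let $\theta=1-\kappa-\lambda/n\in(0,1)$. H\"older's inequality for the three factors $|f|^pw^{1-\kappa}$, $w^\kappa$ and $1$ gives the embedding of \cite{DR20},
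\begin{equation}\label{emb}
\|f\|\lesssim \|f w^{(1-\kappa)/p}\|_{L^{p/\theta}}.
\end{equation}
In particular, every set of positive measure supports a nonzero function of $\MM^p_E(w)$, which is a Banach lattice with the Fatou property. Condition \eqref{Adef} amounts to
\begin{equation}\label{Aav}
\langle|f|\rangle_B\,\|\chi_B\|\lesssim\|f\|\qquad\text{for all $B$ and $f$}.
\end{equation}
It forces $\chi_B$ to be in the space, and the functions of the space to be locally integrable. Since $\langle|f|\rangle_B\chi_B\le Mf$, it follows from the weak type of $M$. Applying \eqref{Aav} to $|f|^{q/p}$ we get $A(\MM^p_E)\subset A(\MM^q_E)$ for $p<q$.

We call a singular integral bounded on a lattice $X$ if the norm inequality holds on $X\cap L^2$. Rutsky \cite{Ru18} proved that, for a Banach lattice $X$ of measurable functions on $\rn$ with full support and the Fatou property, all the Riesz transforms are bounded on $X$ if and only if $M$ is bounded on $X$ and on $X'$. Hence the boundedness of the Riesz transforms on $\MM^p_E(w)$ implies that of $M$, and also that $w\in A^*(\MM^p_E)$.

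\subsection{Near and far balls}
A ball $B$ is \emph{near} a closed set $\Sigma$ if $\dist(c_B,\Sigma)\le4r_B$, and \emph{far} from $\Sigma$ otherwise. A near ball is contained in a ball of radius $5r_B$ centered in $\Sigma$. By the $A_p$ inequality on $B$ we mean
\[
w(B)^{1/p}\,\|w^{-1/p}\chi_B\|_{L^{p'}}\lesssim|B|.
\]

Let $B$ be far from $E$. Let $\widetilde B\supset B$ be the ball of radius $2\dist(c_B,E)$ centered at a point of $E$ nearest to $c_B$. A ball $B'$ centered in $E$ which meets $B$ has radius at least $\frac34\dist(c_B,E)$, and so $\widetilde B\subset6B'$. Therefore, if $w(6B')\lesssim w(B')$ for the balls centered in $E$, then
\begin{equation}\label{far}
\|f\|^p\sim\frac1{\varphi(\widetilde B)}\int_B|f|^pw\qquad\text{for $f$ supported in $B$}.
\end{equation}
The next lemma adapts arguments of \cite{DR21}.

\begin{lemma}\label{basic}
Let $1\le p<\infty$ and $w\in A(\MM^p_E)$.
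\begin{enumerate}
\item[(a)] If $B_0$ is centered in $E$, $B$ meets $B_0$ and $r_B\ge r_{B_0}$, then $\|\chi_B\|'\lesssim|B|\,\psi(B_0)^{1/p}$.
\item[(b)] The $A_p$ inequality holds uniformly on the balls far from $E$.
\item[(c)] $w\in A_{p^*}$. In particular, $w$ and $\varphi$ are doubling.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $B_0\subset3B$, so $\|\chi_{3B}\|^p\ge1/\psi(B_0)$, and we apply \eqref{Adef} to $3B$.

Let $B$ be centered in $E$. From (a), \eqref{emb} and the duality of Lebesgue spaces we obtain
\[
\|w^{-(1-\kappa)/p}\chi_B\|_{L^{p/(p-\theta)}}\lesssim|B|^{1+\lambda/(np)}\,w(B)^{-(1-\kappa)/p}.
\]
Since $p^*-1=(p-\theta)/(1-\kappa)$, this is the $A_{p^*}$ inequality on $B$. It extends to the balls near $E$, and it gives $w(6B')\lesssim w(B')$ for $B'$ centered in $E$. Now \eqref{far} turns \eqref{Aav} into (b). The $A_p$ inequality on a ball implies the $A_{p^*}$ inequality, and (c) follows.
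\end{proof}

\subsection{The Assouad dimension}
The Assouad dimension of $G\subset\rn$ is the infimum of the numbers $b$ such that
\begin{equation}\label{assouad}
\#(F\cap B)\lesssim(r_B/r)^b
\end{equation}
for all balls $B$, all $0<r\le r_B$ and all $r$-separated sets $F\subset G$. One can equivalently count dyadic cubes meeting $G$. The dimension does not change when $G$ is replaced by its closure. For $b>\dima G$ and $r\le r_B$, \eqref{assouad} gives
\begin{equation}\label{nbhd}
|\{z\in B:\dist(z,G)<r\}|\lesssim(r/r_B)^{n-b}\,|B|.
\end{equation}
We use the following theorem of Chen, Wu and Wu \cite{CWW20}: \emph{if $\Sigma\subset\rn$ and $0\le D\le\dima\Sigma$, there is $G\subset\Sigma$ with $\dima G=D$}. (The case of bounded sets is enough, since inversions preserve the dimension, \cite[Theorem A.10]{Lu98}.)

We also need well distributed finite subsets of $G$ over long ranges of scales. Part (a) below is a form of a pigeonhole argument of Furstenberg \cite{Fu08}, and part (b) is a discrete Frostman lemma like the one in \cite{FO14}.

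\begin{lemma}\label{frost}
Let $D=\dima G>0$, let $\tau<1$ be a dyadic number, and let $J\subset(0,\infty)$ be a compact interval.
\begin{enumerate}
\item[(a)] There are a dyadic cube $Q$ of side $\ell$, with $[\tau\ell,\ell]\cap J=\emptyset$, and a finitely supported probability measure $\nu$ on $G\cap Q$, such that $\nu(P)\le2(\ell(P)/\ell)^D$ for the dyadic cubes $P\subset Q$ with $\ell(P)\ge\tau\ell$.
\item[(b)] Let $0<d\le D$, let $r\in[\tau\ell,\ell]$ be dyadic, and let $Z$ be a set with $\nu(Z)\le1/2$. There is a $2r$-separated set $F\subset (G\cap Q)\setminus Z$ such that
\[
\#F\sim(\ell/r)^d,\qquad \#(F\cap B)\lesssim(r_B/r)^d\quad\text{if }r_B\ge r,
\]
with constants depending only on $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $0<t<D$ with $\tau^{t-D}\le2$. For dyadic $r\le s$, let $\mathcal N(r,s)$ be the largest number of dyadic cubes of side $r$ which meet $G$ and lie in one dyadic cube of side $s$. The quantity $(r/s)^t\mathcal N(r,s)$ is unbounded. We have $\mathcal N(r,s)\le(s/r)^n$, and $\mathcal N(r,s)\le\mathcal N(r,u)\mathcal N(u,s)$ for $r\le u\le s$. Splitting $[r,s]$ into at most three intervals, we see that the quantity is still unbounded over the pairs with $[r,s]\cap J=\emptyset$.

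Take such a pair for which it is at least $\tau^{-n}$, and a cube $Q_0$ of side $s$ attaining $\mathcal N(r,s)$. Pick one point of $G$ in each of the counted cubes, and let $\mu$ be the counting measure of these points. Among the dyadic cubes $Q\subset Q_0$ of side at least $r$, choose one which maximizes $(r/\ell(Q))^t\mu(Q)$, and call $\ell$ its side. Then $(\ell/r)^n\ge\mu(Q)\ge\tau^{-n}$, so that $[\tau\ell,\ell]\subset[r,s]$. The normalized restriction $\nu$ of $\mu$ to $Q$ satisfies $\nu(P)\le(\ell(P)/\ell)^t\le2(\ell(P)/\ell)^D$ for the cubes in the statement.

(b) Let $F_0$ be a maximal subset of $\operatorname{supp}\nu\setminus Z$ such that $\#(F_0\cap P)\le(\ell(P)/r)^d$ for all dyadic $P\subset Q$ with $\ell(P)\ge r$. Every point of $\operatorname{supp}\nu\setminus Z$ lies in one of these cubes for which $\#(F_0\cap P)\ge\frac12(\ell(P)/r)^d$. Indeed, for a point of $F_0$ we take the cube of side $r$, and for any other point we take a cube which prevents its addition to $F_0$. Summing over the maximal cubes with this property,
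\[
\tfrac12\le\sum\nu(P)\le2\sum(\ell(P)/\ell)^d\le4(r/\ell)^d\,\#F_0.
\]
Since $F_0$ has at most one point in each dyadic cube of side $r$, it has a $2r$-separated subset $F$ of comparable cardinality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The weak type of the Hardy-Littlewood maximal operator}\label{secweak}

Let $K\ge1$. We call a measurable subset $S$ of a ball $B$ \emph{admissible} if
\[
w(B)^{1/p}\,\|w^{-1/p}\chi_S\|_{L^{p'}}\le K|B|,
\]
and we define
\begin{equation}\label{defect}
\delta_K(B)=\inf_{S\text{ admissible}}\frac{\|\chi_{B\setminus S}\|'}{|B|},\qquad \Delta_K(x)=\sup_{B\ni x}\delta_K(B).
\end{equation}
Thus $\delta_K(B)\le\|\chi_B\|'/|B|$, and $\delta_K(B)=0$ if the $A_p$ inequality holds on $B$ with constant $K$. For $p=1$ the infimum is attained when $B\setminus S=\{x\in B:Kw(x)<\langle w\rangle_B\}$. H\"older's inequality on $S$ and on $B\setminus S$ gives
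\begin{equation}\label{split}
\langle|f|\rangle_B\le K\left(\frac1{w(B)}\int_B|f|^pw\right)^{1/p}+\delta_K(B)\qquad\text{if }\|f\|\le1.
\end{equation}
Averaging inequalities with an error term play a similar role for variable Lebesgue spaces; see \cite{Di05, GOR26}.

\begin{theorem}\label{weak}
Let $1\le p<\infty$. Then $M$ is of weak type on $\MM^p_E(w)$ if and only if $w\in A(\MM^p_E)$ and $\Delta_K\in W\MM^p_E(w)$ for some $K$.
\end{theorem}

Let $\Delta_K^R$ be defined like $\Delta_K$, using only the balls of radius less than $R$. For $w\in A(\MM^p_E)$, Lemma \ref{basic}(a) takes care of the larger balls. Hence the second condition of the theorem is equivalent to
\begin{equation}\label{trunc}
t^p\,w(\{x\in B_0:\Delta_K^{R}(x)>t\})\lesssim\varphi(B_0)
\end{equation}
for all $t>0$ and all balls $B_0$ centered in $E$, where $R=r_{B_0}$.

\begin{proof}
In both directions $w\in A(\MM^p_E)$, so $w$ and $\varphi$ are doubling. We denote by $B_0$ a ball of radius $R$ centered in $E$.

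\textit{Necessity.} We claim that if $\delta_K(B)>t$, there is $f\ge0$ supported in $B$ with
\begin{equation}\label{extremal}
\langle f\rangle_B=t,\qquad\|f\|\le2,\qquad\int f^pw\le(2t/K)^pw(B).
\end{equation}
Let $Y\subset L^p(B,w)$ be the space of the real functions of $\MM^p_E(w)$ supported in $B$. Suppose that
\begin{equation}\label{HB}
2|\langle f\rangle_B|\le t\|f\|+Kw(B)^{-1/p}\|f\|_{L^p(w)}\qquad\text{for all }f\in Y.
\end{equation}
By the Hahn-Banach theorem we can extend the functional $2\langle f\rangle_B$ from the diagonal of $Y\times L^p(B,w)$ to the whole product, keeping this bound. The second component of the extension is given by a function $g$ on $B$, and
\[
\|gw^{-1/p}\|_{L^{p'}}\le Kw(B)^{-1/p},\qquad \big\|2|B|^{-1}\chi_B-g\big\|'\le t.
\]
Then $S=\{x\in B:|g(x)|\ge|B|^{-1}\}$ is admissible and $\|\chi_{B\setminus S}\|'\le t|B|$, contrary to $\delta_K(B)>t$. So \eqref{HB} fails for some $f$, and a multiple of $|f|$ satisfies \eqref{extremal}.

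Let now $B_1,\dots,B_k$ be disjoint balls with $\delta_K(B_j)>t$. Let $\Omega$ be their union and let $f$ be the sum of the corresponding functions $f_j$. At most $3^n$ of these balls meet $B_0$ and have radius at least $R$. The other ones that meet $B_0$ are contained in $3B_0$. Therefore
\[
\int_{B_0}f^pw\le3^n2^p\varphi(B_0)+(2t/K)^p\,w(\Omega\cap3B_0).
\]
Since $Mf\ge t$ on $\Omega$, the weak type gives
\[
t^p\|\chi_\Omega\|^p\lesssim\|f\|^p\lesssim1+K^{-p}\,t^p\|\chi_\Omega\|^p,
\]
with constants independent of $K$. As $\|\chi_\Omega\|$ is finite, for a fixed large $K$ we get $t^p\|\chi_\Omega\|^p\lesssim1$.

By the Vitali covering lemma, a compact subset of the set in \eqref{trunc} is covered by the triples of finitely many disjoint balls $B_j\subset3B_0$ with $\delta_K(B_j)>t$. Its $w$-measure is then at most a constant times $w(\Omega)\le\varphi(3B_0)\|\chi_\Omega\|^p$. This proves \eqref{trunc}.

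\textit{Sufficiency.} Let $\|f\|\le1$ and let $M_w$ be the maximal operator of the measure $w\,dx$. Use Lemma \ref{basic}(a) for the balls of radius at least $R$, and \eqref{split} for the others. On $B_0$ we obtain
\[
Mf\le C\psi(B_0)^{1/p}+K\,M_w(|f|^p\chi_{3B_0})^{1/p}+\Delta_K.
\]
Since $w$ is doubling, $M_w$ is of weak type $(1,1)$ with respect to $w$. Thus each term has quasinorm at most $C\varphi(B_0)^{1/p}$ in $L^{p,\infty}(B_0,w)$.
\end{proof}

\begin{corollary}\label{packing}
Let $1\le p<\infty$ and $w\in A(\MM^p_E)$. Assume that $\sum_j\varphi(B_j)\lesssim\varphi(B)$ whenever the balls $B_j\subset B$ are disjoint and centered in $E$. Then $M$ is of weak type on $\MM^p_E(w)$.
\end{corollary}

\begin{proof}
For large $K$, $\delta_K$ vanishes on the balls far from $E$, by Lemma \ref{basic}(b). By part (a) of that lemma, the set in \eqref{trunc} is then covered by balls $B'\subset11B_0$ centered in $E$ with $t^pw(B')\lesssim\varphi(B')$. The Vitali lemma and the assumption give \eqref{trunc}.
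\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The strong type of the maximal operator and of singular integrals}\label{secmain}

\begin{theorem}\label{main}
Let $1<p<\infty$ and let $E\subset\rn$ be closed and nonempty. The following are equivalent:
\begin{itemize}
\item[(i)] $E$ is thin in the sense of \eqref{thin}.
\item[(ii)] $M$ is bounded on $\MM^p_E(w)$ for every $w\in A(\MM^p_E)$.
\item[(iii)] $M$ is bounded on $\MM^p_E(w)$ for every $w$ such that $M$ is of weak type on $\MM^p_E(w)$.
\item[(iv)] The Riesz transforms are bounded on $\MM^p_E(w)$ for every $w\in A^*(\MM^p_E)$.
\end{itemize}
\end{theorem}

We know from Section \ref{secprel} that (ii) implies (iii). In this section we show that (i) implies (ii) and (iv). The proof is completed in Section \ref{secthick}.

\begin{lemma}\label{carleson}
Let $\Sigma$ be thin and $w\in A_\infty$. There is $\eta>0$ such that
\[
\sum_{y\in F}\varphi(y,r)\lesssim(r/r_B)^\eta\,\varphi(B)
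\]
for every ball $B$, every $r\le r_B$ and every $r$-separated set $F\subset\Sigma\cap B$.
\end{lemma}

\begin{proof}
For $\kappa=0$ this is \eqref{assouad} with $b<\lambda$. Let $\kappa>0$. The balls $B(y,r)$ have bounded overlap. Since $\dima\Sigma<n$, \eqref{nbhd} and the $A_\infty$ condition provide $\eta_1>0$ such that $\sum_yw(B(y,r))\lesssim(r/r_B)^{\eta_1}w(B)$. By H\"older's inequality, for every $b>d_0$,
\[
\sum_{y\in F}\varphi(y,r)\le r^\lambda(\#F)^{1-\kappa}\Big(\sum_{y\in F}w(B(y,r))\Big)^\kappa\lesssim\Big(\frac r{r_B}\Big)^{\lambda-b(1-\kappa)+\kappa\eta_1}\varphi(B).
\]
The last exponent is positive when $b$ is close to $d_0$.
\end{proof}

By Lemma \ref{basic}(b), the case $\Sigma=E$ of the next proposition gives the two implications we want.

\begin{proposition}\label{suff}
Let $1<p<\infty$ and let $\Sigma\subset E$ be nonempty, closed and thin. Let $w\in A(\MM^p_E)$ satisfy the $A_p$ inequality uniformly on the balls far from $\Sigma$. Then $M$ is bounded on $\MM^p_E(w)$. If $w\in A^*(\MM^p_E)$, so is every Calder\'on-Zygmund operator.
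\end{proposition}

\begin{proof}
Let $T$ be the operator under consideration. Let $\|f\|\le1$, let $B_0$ be a ball of radius $R$ centered in $E$, and put $g=f\chi_{2B_0}$. On $B_0$ we have $|T(f-g)|\lesssim\psi(B_0)^{1/p}$. For $M$ this follows from Lemma \ref{basic}(a). For a singular integral it follows from the kernel estimate $|T(f-g)|\lesssim|B_0|^{-1}\int|f|M\chi_{B_0}$ and \eqref{Astar}.

By the sparse domination theorem (\cite{Le16, LN19}), $|Tg|$ is bounded almost everywhere by a constant times a sum of $3^n$ functions of the form
\[
\sum_{Q\in\mathcal S}\langle|g|\rangle_Q\chi_Q.
\]
Here $\mathcal S$ is contained in a dyadic lattice, and there are disjoint sets $U_Q\subset Q$ with $|U_Q|\gtrsim|Q|$. We have to bound the norm of such a function in $L^p(B_0,w)$ by $C\varphi(B_0)^{1/p}$. Only the cubes meeting $B_0$ matter. Those with $\ell(Q)\ge R$ contribute at most $C\langle|f|\rangle_{2B_0}\lesssim\psi(B_0)^{1/p}$ at each point. We call the remaining cubes near or far according to the position of their circumscribed ball with respect to $\Sigma$.

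For the far cubes the usual proof of the weighted bound for sparse operators applies (see \cite{Mo12}). Let $\sigma=w^{1-p'}$. We have
\[
w(Q)^{1/p}\sigma(Q)^{1/p'}\lesssim|Q|\lesssim w(U_Q)^{1/p}\sigma(U_Q)^{1/p'},
\]
so that $w(Q)\lesssim w(U_Q)$ and $\sigma(Q)\lesssim\sigma(U_Q)$. Hence, for $h\ge0$,
\[
\sum_{Q\text{ far}}\langle|g|\rangle_Q\int_Qhw\lesssim\sum_{Q\text{ far}}\frac{\int_Q|g|}{\sigma(Q)}\,\sigma(U_Q)^{1/p}\ \frac{\int_Qhw}{w(Q)}\,w(U_Q)^{1/p'}.
\]
By H\"older's inequality and the dyadic maximal theorem for the measures $\sigma$ and $w$, this is at most $C\|g\|_{L^p(w)}\|h\|_{L^{p'}(w)}$. Finally, $\|g\|_{L^p(w)}^p\lesssim\varphi(B_0)$.

The near cubes of a given side $r<R$ are disjoint. Let $F$ be a maximal $r$-separated subset of $\Sigma\cap CB_0$, for a large dimensional constant $C$. Each of these cubes lies in a ball $B(y,Cr)$ with $y\in F$, and each such ball contains a bounded number of them. Lemma \ref{basic}(a) for these balls and Lemma \ref{carleson} give
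\[
\sum_{Q\text{ near},\ \ell(Q)=r}\langle|g|\rangle_Q^p\,w(Q)\lesssim\sum_{y\in F}\varphi(y,r)\lesssim(r/R)^\eta\varphi(B_0).
\]
We take $p$-th roots and sum over $r$.
\end{proof}

\begin{remark}
If $E$ is thin, Lemma \ref{carleson} gives the assumption of Corollary \ref{packing} after grouping the balls by size. So $A(\MM^1_E)$ characterizes the weak type for $p=1$.
\end{remark}

Without conditions on $E$ we still have the strong type for larger exponents.

\begin{proposition}\label{large}
Let $1\le p<\infty$, $w\in A(\MM^p_E)$ and $p^*\le q<\infty$. Then $M$ is bounded on $\MM^q_E(w)$.
\end{proposition}

\begin{proof}
We have $w\in A(\MM^q_E)\cap A_q$. Split $f$ as in the previous proof. Lemma \ref{basic}(a) with exponent $q$ controls $M(f-g)$, and Muckenhoupt's theorem controls $Mg$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A family of weights with many singularities}\label{secweights}

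We start from a negative power of the distance to a set $G\subset E$, which is an $A_1$ weight (compare \cite{DILTV19}). We multiply it by factors that nearly vanish at finitely many points of $G$. These factors live at well separated scales, so that on any ball at most one of them can spoil the $A_1$ inequality.

\subsection{Definition of the weights}
Let $1\le p<\infty$. Fix a closed set $G\subset E$ and numbers $a$, $b$, $d$, $\gamma$ such that
\begin{equation}\label{param}
\begin{gathered}
d_0<a<n,\qquad d=\lambda+\kappa a,\qquad n<\gamma<np^*,\\
\dima G<b<\min(a,\ n-a+d).
\end{gathered}
\end{equation}
Then $d>0$, $a-d=(1-\kappa)(a-d_0)>0$ and $|G|=0$. Put $\beta=\gamma-a$ and $m=\beta/(n-a)>1$.

A \emph{layer} is a triple $(F_i,r_i,\eps_i)$, where $r_i$ and $\eps_i\le1/2$ are dyadic numbers and $F_i\subset G$ is finite, nonempty and $2r_i$-separated. Its \emph{window} is the interval
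\[
I_i=[\eps_ir_i,\ \eps_i^{-m}r_i].
\]
We take any countable family of layers with disjoint windows. \emph{From now on the implicit constants do not depend on this family.} For $x\in\rn$ and $s\ge0$ with $s+\dist(x,G)>0$, define
\begin{gather*}
v_i(x,s)=\min\left\{1,\ \max\left\{\eps_i,\frac{s+\dist(x,F_i)}{r_i}\right\}\right\}^\beta,\qquad V(x,s)=\prod_i\frac{v_i(x,s)}{v_i(0,1)},\\
W(x,s)=(s+\dist(x,G))^{a-n}\,V(x,s),\qquad w(x)=W(x,0).
\end{gather*}

The product converges to a positive number. Indeed, its factors are equal to $1$ when $r_i\le\min(1,s+\dist(x,G))$. For the other layers the numbers $\eps_ir_i$ are bounded below and, arranged in increasing order, grow at least geometrically with ratio $4$. Moreover, $\log v_i$ is a Lipschitz function of $s+\dist(x,F_i)$ with constant $\beta/(\eps_ir_i)$.

Given $s>0$, we call a layer \emph{coarse} if $s<\eps_ir_i$, \emph{active} if $s\in I_i$, and \emph{fine} if $s>\eps_i^{-m}r_i$. At most one layer is active, and $v_i(\cdot,s)=1$ for the fine ones. If $|z-x|+t\le s$, then $v_i(z,t)\le v_i(x,s)$ for all $i$, and the Lipschitz bound gives
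\begin{equation}\label{coarse}
e^{-4\beta}\le\prod_{i\text{ coarse for }s}\frac{v_i(z,t)}{v_i(x,s)}\le1.
\end{equation}
By \eqref{nbhd} we can fix $c_0\in(0,1)$ such that, for every ball $B$, the set
\[
B^\flat=\{z\in B:\dist(z,G)\ge c_0r_B\}
\]
has measure at least $|B|/2$.

\begin{lemma}\label{size}
Let $B=B(x,s)$. Then $w(B)\sim w(B^\flat)\sim s^nW(x,s)$. Moreover,
\begin{equation}\label{lower}
w(z)\gtrsim\frac{w(B)}{|B|}\,\frac{v_j(z,0)}{v_j(x,s)}\qquad\text{for }z\in B\setminus G,
\end{equation}
where $j$ is the layer active for $s$. If no layer is active, the last quotient is omitted.
\end{lemma}

\begin{proof}
Let $z\in B\setminus G$. If $i$ is fine and $v_i(z,0)\ne1$, then $[r_i,\eps_i^{-m}r_i]\subset[\dist(z,G),s]$. These intervals are disjoint and $v_i\ge\eps_i^\beta=(\eps_i^m)^{n-a}$. Hence
\[
\prod_{i\text{ fine}}v_i(z,0)\ge\min\{1,\dist(z,G)/s\}^{n-a}.
\]
The product of the right-hand side and $\dist(z,G)^{a-n}$ is
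\[
\max\{s,\dist(z,G)\}^{a-n}\ge(s+\dist(x,G))^{a-n}.
\]
Together with \eqref{coarse}, this proves \eqref{lower} with $W(x,s)$ in place of $w(B)/|B|$.

For $z\in B^\flat$ we have $s+\dist(x,F_j)\le(1+2/c_0)\dist(z,F_j)$, so $v_j(z,0)\gtrsim v_j(x,s)$. It follows that $w(B^\flat)\gtrsim s^nW(x,s)$. In the other direction, $w(z)\le\dist(z,G)^{a-n}V(x,s)$ on $B$, and
\[
\int_B\dist(z,G)^{a-n}\,dz\lesssim s^n(s+\dist(x,G))^{a-n}.
\]
The last inequality is clear if $\dist(x,G)\ge2s$. Otherwise it follows from \eqref{nbhd}, because $b<a$.
\end{proof}

Thus $w$ is a weight. At most two windows meet $[s,2s]$, and $v_i(x,2s)\le2^\beta v_i(x,s)$. By \eqref{coarse} we get $V(x,2s)\lesssim V(x,s)$, and so $w$ is doubling. Since $s^{n-a}W(x,s)$ is nondecreasing in $s$, we have $w(B)\lesssim(r_B/r_{B'})^aw(B')$ whenever $B\subset CB'$ with $C$ fixed. For such balls, therefore,
\begin{equation}\label{growth}
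\varphi(B)\lesssim\Big(\frac{r_B}{r_{B'}}\Big)^{d}\varphi(B'),\qquad \psi(B')\lesssim\Big(\frac{r_B}{r_{B'}}\Big)^{a-d}\psi(B).
\end{equation}
Finally, let $y\in F_i$ and $s\in I_i$. Every other layer is either fine for both $s$ and $r_i$, or coarse for both. Hence
\begin{equation}\label{profile}
\frac{w(B(y,s))}{w(B(y,r_i))}\sim
\begin{cases}
(s/r_i)^\gamma,&\eps_ir_i\le s\le r_i,\\
(s/r_i)^a,&r_i\le s\le\eps_i^{-m}r_i.
\end{cases}
\end{equation}

\subsection{The Muckenhoupt-type conditions}

\begin{lemma}\label{deltalem}
There is $K$ with the following property. Let $B=B(x,s)$. If $s\in I_i$ and $F_i\cap2B\ne\emptyset$ for some $i$, then
\begin{equation}\label{deltaest}
\delta_K(B)\lesssim\Big(\frac\rho s\Big)^n\sum_{y\in F_i\cap2B}\psi(y,\rho)^{1/p},\qquad\text{where }\rho=\min(s,r_i).
\end{equation}
On all other balls the $A_1$ inequality holds uniformly, and $\delta_K(B)=0$.
\end{lemma}

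\begin{proof}
If no layer is active, apply \eqref{lower}. Otherwise let $i$ be the active layer, and let $S$ be what is left of $B$ after removing the balls $B(y,\rho)$ with $y\in F_i\cap2B$. For $z\in S$ we have $\dist(z,F_i)\ge\rho$. If $\rho=r_i$, then $v_i(z,0)=1$. If $\rho=s$, then $s+\dist(x,F_i)\le3\dist(z,F_i)$. In both cases \eqref{lower} gives $w\gtrsim w(B)/|B|$ on $S$, so $S$ is admissible for a fixed $K$. Note that $S=B$ when $F_i\cap2B=\emptyset$.

It remains to show that, for $y\in F_i$ and $\|f\|\le1$,
\begin{equation}\label{core}
\int_{B(y,\rho)}|f|\lesssim\rho^n\psi(y,\rho)^{1/p}.
\end{equation}
Consider the radii $t=2^{-k}\rho\ge\eps_ir_i$, $k\ge0$. Let $H_t=B(y,t)$ for the smallest one, and $H_t=B(y,t)\setminus B(y,t/2)$ for the others. On $B(y,r_i)$ we have $\dist(z,F_i)=|z-y|$, so $v_i(z,0)\gtrsim v_i(y,t)$ on $H_t$. By \eqref{lower}, $w\gtrsim t^{-n}w(B(y,t))$ on $H_t$. Since $y\in E$, H\"older's inequality and \eqref{profile} give
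\[
\int_{H_t}|f|\lesssim t^n\psi(y,t)^{1/p}\sim\Big(\frac t\rho\Big)^{n+\frac{\lambda-(1-\kappa)\gamma}p}\rho^n\psi(y,\rho)^{1/p}.
\]
The exponent is $(1-\kappa)(np^*-\gamma)/p>0$. Summing in $t$ we get \eqref{core}.
\end{proof}

\begin{proposition}\label{inA}
The weight $w$ belongs to $A^*(\MM^p_E)$.
\end{proposition}

\begin{proof}
If $B$ is far from $E$, the $A_1$ inequality holds on $B$ by Lemma \ref{deltalem}, and \eqref{Aav} follows from \eqref{far}.

Next we check that $\delta_K(B)\lesssim\psi(B)^{1/p}$ for all $B$. If $s\le r_i$, the sum in \eqref{deltaest} has a bounded number of terms, and we use the doubling of $w$. If $s>r_i$, it has at most $C(s/r_i)^b$ terms, and $\psi(y,r_i)\sim(s/r_i)^{a-d}\psi(B)$ by \eqref{profile}. The total exponent of $s/r_i$ is $b-n+(a-d)/p$, which is negative by \eqref{param}. Now \eqref{split} gives
\begin{equation}\label{dualnear}
\|\chi_B\|'\lesssim|B|\,\psi(B)^{1/p}\qquad\text{for $B$ near $E$}.
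\end{equation}
On the other hand, $\|\chi_B\|^p\lesssim1/\psi(B)$. To see this, use in \eqref{norm} the first inequality of \eqref{growth} for the balls larger than $B$, and the second one for the smaller balls. This proves \eqref{Adef}.

If $B$ is centered in $E$, then \eqref{dualnear} and \eqref{growth} give
\[
\|M\chi_B\|'\lesssim\sum_{k\ge0}2^{-kn}\|\chi_{2^kB}\|'\lesssim|B|\sum_{k\ge0}\psi(2^kB)^{1/p}\lesssim|B|\,\psi(B)^{1/p},
\]
and \eqref{Astar} follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The maximal operator when the set of centers is not thin}\label{secthick}

\begin{theorem}\label{counter}
Let $1\le p\le q<p^*$, and let $\Sigma\subset E$ be a closed set which is not thin.
\begin{enumerate}
\item[(a)] There is $w\in A^*(\MM^p_E)$ such that $M$ is of weak type on $\MM^p_E(w)$ and is not bounded on $\MM^q_E(w)$.
\item[(b)] If $\dima\Sigma>d_0$, there is $w\in A^*(\MM^p_E)$ such that $M$ is not of weak type on $\MM^q_E(w)$.
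\end{enumerate}
In both cases $w$ satisfies the $A_1$ inequality uniformly on the balls far from $\Sigma$.
\end{theorem}

In (a) we use blocks of many layers. Each layer alone is harmless. The contributions of the layers of a block add up in the strong norm, but they occur at very different heights, so they do not add up in the weak norm.

\begin{proof}
\textit{The parameters.} Fix $\gamma\in(nq,np^*)$. Suppose first that $\dima\Sigma>d_0$. Take $a\in(d_0,n)$ so close to $d_0$ that $d=\lambda+\kappa a<\dima\Sigma$. By the theorem of Chen, Wu and Wu there is a closed set $G\subset\Sigma$ with
\[
d<\dima G<\min(a,\ n-a+d).
\]
In the remaining case, $\kappa=0$ and $\dima\Sigma=\lambda$. We then take any $a\in(\lambda,n)$ and $G=\Sigma$, so that $\dima G=d$. In both cases we can choose $b$ as in \eqref{param}. Write $D=\dima G$, and note that $D>d$ if $\kappa>0$.

Whatever the layers, Proposition \ref{inA} gives $w\in A^*(\MM^p_E)$, and Lemma \ref{deltalem} gives the last assertion of the theorem. Put $\alpha=\lambda+\kappa\gamma>0$. By \eqref{profile}, for $y\in F_i$,
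\begin{equation}\label{coresize}
\varphi(y,\eps_ir_i)\sim\eps_i^\alpha\,\varphi(y,r_i),\qquad\psi(y,\eps_ir_i)\sim\eps_i^{\alpha-\gamma}\,\psi(y,r_i).
\end{equation}

\textit{The layers for \textup{(a)}.} We construct successively a block of layers for each $N=1,2,\dots$. Inside a block we omit $N$ from most of the notation. Let $\eps=2^{-N}$ and $L=\lceil\eps^{-\alpha}\rceil$. Let $\xi<\min(c_0,\eps^{m+1})$ be a dyadic number. We shall impose two more smallness conditions on $\xi$, which depend only on $N$ and on the parameters already fixed.

Apply Lemma \ref{frost}(a) with $\tau=\xi^{L+1}$. We obtain a cube $Q_N$ of side $\ell_N$ and a measure $\nu$, with the interval $J_N=[\tau\ell_N,\ell_N]$ disjoint from $J_1,\dots,J_{N-1}$. For $k=1,\dots,L$ put $r_k=\xi^k\ell_N$. Lemma \ref{frost}(b) provides $2r_k$-separated sets $F_k\subset G\cap Q_N$ such that
\begin{equation}\label{count}
\#F_k\sim\xi^{-kd},\qquad\#(F_k\cap B)\lesssim(r_B/r_k)^d\quad\text{if }r_B\ge r_k.
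\end{equation}
If $\kappa=0$ we use the lemma with $Z=\emptyset$. If $\kappa>0$ we choose $F_k$ outside the union $Z$ of the balls $B(y,r_l)$ with $y\in F_l$ and $l<k$. This is possible for small $\xi$, since $\nu(Z)\lesssim\sum_{l\ge1}\xi^{l(D-d)}$.

The layers of the block are $(F_k,r_k,\eps)$. Their windows are disjoint and lie in $J_N$. Let $w$ be the weight defined by the layers of all the blocks.

Let $B_N$ be a ball of radius $\ell_N$ centered in $G\cap Q_N$, and let $y\in F_k$. A layer of another block is either fine for both $r_k$ and $\ell_N$, or coarse for both. By Lemma \ref{size}, \eqref{coarse} and the doubling of $w$,
\begin{equation}\label{wblock}
w(B(y,r_k))\sim\xi^{ka}\,w(B_N)\prod_{l<k}v_l(y,r_k).
\end{equation}
The product lies between $\eps^{L\beta}$ and $1$, and it equals $1$ if $\kappa>0$. For every $\kappa$, therefore,
\begin{equation}\label{phiblock}
\varphi(y,r_k)\sim\xi^{kd}\varphi(B_N),\qquad\sum_{y\in F_k}\varphi(y,r_k)\sim\varphi(B_N).
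\end{equation}

\textit{The weak type holds.} By Theorem \ref{weak} it is enough to prove \eqref{trunc}. Fix $B_0$ centered in $E$, of radius $R$. For the layer $k$ of the block $N$ define
\[
h_k=\sum_{y\in F_k}\ \sum_{s}\Big(\frac{\rho_s}s\Big)^n\psi(y,\rho_s)\,\chi_{B(y,6s)},\qquad\rho_s=\min(s,r_k),
\]
where $s$ runs over the dyadic numbers of the window $I_k$ with $s\le R$.

Let $B$ be a ball with $r_B\in I_k$ and $r_B<R$, and take $s$ dyadic with $s\le r_B<2s$. The set $F_k\cap2B$ has at most $C(s/\rho_s)^n$ points, and $B\subset B(y,6s)$ for each of them. By \eqref{deltaest} and H\"older's inequality, $\delta_K(B)^p\lesssim h_k$ on $B$. Thus $(\Delta_K^R)^p$ is at most a constant times the supremum of the functions $h_k$ of all the blocks. So it suffices to prove that
\begin{equation}\label{goal}
\sum_N\sum_{k}t\,w(\{x\in B_0:h_k(x)>t\})\lesssim\varphi(B_0)\qquad\text{for all }t>0.
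\end{equation}

We first estimate one layer. By \eqref{profile}, the integral against $w$ of the term of $h_k$ indexed by $y$ and $s$ is comparable to $\varphi(y,s)$ if $s\le r_k$, and to $(r_k/s)^{n-a}\varphi(y,r_k)$ if $s>r_k$. Only the points $y\in7B_0$ contribute on $B_0$. Using \eqref{growth}, \eqref{count} and \eqref{phiblock} we get
\begin{equation}\label{onelayer}
\int_{B_0}h_kw\lesssim\sum_{y\in F_k\cap7B_0}\varphi(y,\min(r_k,R))\lesssim\min\{\varphi(B_0),\varphi(B_N)\}.
\end{equation}

Next we sum over a block. Put $\Psi_k=\xi^{-k(a-d)}\psi(B_N)$. By \eqref{profile} and \eqref{wblock}, every coefficient of $h_k$ is comparable to $\Psi_k$, with constants depending on $N$. The number of terms of $h_k$ which do not vanish at a given point is also bounded in terms of $N$. Hence
\[
\Lambda^{-1}\Psi_k\le h_k\le\Lambda\Psi_k\qquad\text{wherever }h_k\ne0,
\]
with $\Lambda\ge1$ depending only on $N$ and on the fixed parameters. In particular, $\Lambda$ does not depend on $\xi$, on $B_0$ or on the other blocks. Our last condition on $\xi$ is $\xi^{a-d}\le1/(2\Lambda^2)$.

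Given $t$, let $j$ be the first index with $\Lambda\Psi_j>t$; if there is none, the block contributes nothing to \eqref{goal}. For $k<j$ the set $\{h_k>t\}$ is empty. For $k>j$ we have $h_k\ge2^{k-j}\Lambda\Psi_j>2^{k-j}t$ wherever $h_k\ne0$. Chebyshev's inequality and \eqref{onelayer} give
\[
\sum_kt\,w(\{x\in B_0:h_k(x)>t\})\le\sum_{k\ge j}2^{j-k}\int_{B_0}h_kw\lesssim\min\{\varphi(B_0),\varphi(B_N)\}.
\]

It remains to sum over the blocks. There is no contribution if $R<\min J_N$, or if $Q_N$ does not meet $7B_0$. At most one block has $R\in J_N$. For the other blocks $\ell_N<R$, and $\varphi(B_N)\lesssim(\ell_N/R)^d\varphi(B_0)$ by \eqref{growth}. Since the $\ell_N$ are distinct dyadic numbers, \eqref{goal} follows.

\textit{The strong type fails.} In the block $N$ define nonnegative functions $f_k$ and $f$ by
\[
f_k^q=\sum_{y\in F_k}\psi(y,\eps r_k)\,\chi_{B(y,\eps r_k)},\qquad f^q=\sum_{k=1}^Lf_k^q.
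\]
For any ball $B$ of radius $s$,
\begin{equation}\label{test}
\frac1{\varphi(B)}\int_Bf_k^qw\lesssim
\begin{cases}
(s/(\eps r_k))^{a-d},&s<\eps r_k,\\
1,&\eps r_k\le s\le r_k,\\
\eps^\alpha\,(r_k/s)^d\,\#(F_k\cap2B),&s>r_k.
\end{cases}
\end{equation}
Indeed, in the first two cases $B$ meets a bounded number of the balls $B(y,\eps r_k)$. Each of them contributes at most $\psi(y,\eps r_k)/\psi(B)$, and also at most $\varphi(y,\eps r_k)/\varphi(B)$, and we apply \eqref{growth}. In the third case we use the second bound, \eqref{coresize} and \eqref{growth}.

The last line of \eqref{test} is at most $C\eps^\alpha$ by \eqref{count}. The second case occurs for at most one $k$, and the first one gives a geometric sum. Hence
\[
\|f\|^q_{\MM^q_E(w)}\lesssim1+L\eps^\alpha\lesssim1.
\]

On the other hand, for $y\in F_k$ we have on $B(y,r_k)$, by \eqref{coresize},
\begin{equation}\label{Mlower}
(Mf)^q\ge\eps^{nq}\,\psi(y,\eps r_k)\sim\eps^{nq+\alpha-\gamma}\,\psi(y,r_k).
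\end{equation}
The sets $B(y,r_k)^\flat$, with $y\in F_k$ and $1\le k\le L$, are pairwise disjoint. For equal $k$ this is due to the separation of $F_k$. For different $k$ it holds because $c_0r_k\le\dist(\cdot,G)<r_k$ on these sets and $\xi<c_0$. All of them lie in a fixed dilate $CB_N$, which is centered in $E$. By Lemma \ref{size} and \eqref{phiblock},
\[
\int_{CB_N}(Mf)^qw\gtrsim\eps^{nq+\alpha-\gamma}\sum_{k=1}^L\sum_{y\in F_k}\varphi(y,r_k)\gtrsim2^{N(\gamma-nq)}\varphi(B_N).
\]
Since $\gamma>nq$ and $N$ is arbitrary, $M$ is not bounded on $\MM^q_E(w)$. This proves (a).

\textit{Proof of \textup{(b)}.} Now $D>d$, and each block consists of a single, more crowded layer. Fix $d'\in(d,D]$ with $\alpha/(d'-d)>m+1$. In the block $N$ take $\eps=2^{-N}$, $L=1$, and $\xi$ dyadic with $\xi\le\eps^{\alpha/(d'-d)}<2\xi$. Choose $Q_N$ and $r_1=\xi\ell_N$ as before. Obtain $F_1$ from Lemma \ref{frost}(b) with the exponent $d'$ and $Z=\emptyset$. Since $\xi^{d-d'}\sim\eps^{-\alpha}$, we have $\#F_1\sim\eps^{-\alpha}\xi^{-d}$ and, for $r_B\ge r_1$,
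\[
\#(F_1\cap B)\lesssim\Big(\frac{\min(r_B,\ell_N)}{r_1}\Big)^{d'}\lesssim\eps^{-\alpha}\Big(\frac{r_B}{r_1}\Big)^d.
\]
So \eqref{test} still gives $\|f\|_{\MM^q_E(w)}\lesssim1$ for $f=f_1$.

The product in \eqref{wblock} is now empty. Thus $\psi(y,r_1)\sim\Psi_1$ and $\varphi(y,r_1)\sim\xi^d\varphi(B_N)$ for all $y\in F_1$, uniformly in $N$. By \eqref{Mlower}, $Mf>t$ on all the balls $B(y,r_1)$, for a single $t$ with $t^q\sim\eps^{nq+\alpha-\gamma}\Psi_1$. Therefore
\[
t^q\,w(\{x\in CB_N:Mf(x)>t\})\gtrsim\eps^{nq+\alpha-\gamma}\sum_{y\in F_1}\varphi(y,r_1)\sim2^{N(\gamma-nq)}\varphi(B_N),
\]
and the weak type fails.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that $E$ is not thin, and take the weight of Theorem \ref{counter}(a) with $\Sigma=E$ and $q=p$. It shows that (iii) fails. It belongs to $A^*(\MM^p_E)$ and makes $M$ unbounded, so (iv) also fails by Rutsky's theorem.
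\end{proof}

Theorem \ref{counter} and Proposition \ref{large} together give the exact loss in the exponent.

\begin{corollary}\label{jump}
Let $1\le p\le q<\infty$.
\begin{enumerate}
\item[(a)] Let $E$ be not thin. The weak type of $M$ on $\MM^p_E(w)$ implies its boundedness on $\MM^q_E(w)$ for every $w$ if and only if $q\ge p^*$.
\item[(b)] Let $\dima E>d_0$. Then $M$ is of weak type on $\MM^q_E(w)$ for every $w\in A(\MM^p_E)$ if and only if $q\ge p^*$.
\end{enumerate}
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Particular cases and relation with previous results}\label{secex}

\subsection{Local spaces and sequences of centers}
Sets of Assouad dimension zero are thin for all the values of the parameters. For $E=\{0\}$ and $\varphi$ as in \eqref{norm}, we recover the characterizations of \cite[Theorem 6.1]{DR21}. The sequences considered in \cite{Le22} satisfy $\max(|x_i|,|x_j|)\le C|x_i-x_j|$ for $i\ne j$. They have a bounded number of points in each dyadic annulus, so their dimension is zero too.

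For the spaces of Komori-Shirai type, Theorem \ref{main} says that no set of positive Assouad dimension will do. Countability is of no help for any value of the parameters: the subset $\{0,1,\frac12,\frac13,\dots\}$ of $\R$ has Assouad dimension $1$, and so it is never thin.

\subsection{Centers on a plane}
Let $\kappa=0$, $1<p<\infty$, and let $E$ be a plane of dimension $k$. There are three different situations.
\begin{itemize}
\item If $k<\lambda$, condition \eqref{Adef}, the weak type and the strong type of $M$ are equivalent.
\item If $k=\lambda$, condition \eqref{Adef} is equivalent to the weak type, and it does not imply the strong type.
\item If $k>\lambda$, the three properties define three different classes of weights.
\end{itemize}
The equivalence in the second case is Corollary \ref{packing}. More generally, for $\kappa=0$ that corollary applies whenever there is a measure $\mu$ with $\mu(B)\sim r_B^\lambda$ for the balls centered in $E$.

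\subsection{The global spaces}
For $E=\rn$ we have $\dima E=n>d_0$. For $p>1$ the three classes are then different on the whole scale \eqref{norm}, including the spaces of Samko and of Komori-Shirai. Thus neither \eqref{Adef} nor any other consequence of the weak type can be sufficient for the boundedness of $M$. The weak type weights are described by Theorem \ref{weak}, and also for $p=1$ they form a proper subclass of $A(\MM^p_{\rn})$. On the spaces of Samko type, Corollary \ref{jump} says that the weak type for $p=1$ implies the strong type with exponent $q$ exactly when $q\ge1+\lambda/n$.

In \cite[Theorem 5.1]{DR21} the boundedness of $M$ on the global spaces is obtained from \eqref{Adef} and an $A_p$ condition away from one point. Proposition \ref{suff} and Theorem \ref{counter}(a) determine which sets can take the place of that point.

\begin{corollary}
Let $1<p<\infty$ and let $\Sigma\subset\rn$ be closed and nonempty. The following are equivalent:
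\begin{itemize}
\item[(i)] $\Sigma$ is thin.
\item[(ii)] $M$ is bounded on $\MM^p_{\rn}(w)$ for every $w\in A(\MM^p_{\rn})$ which satisfies the $A_p$ inequality uniformly on the balls far from $\Sigma$.
\end{itemize}
\end{corollary}

\end{document}
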